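# The Commutative Limit of Noncommutative Chern Simons Theory to All Orders

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

We study $U(N)$ Chern Simons theory on noncommutative $R^3$ in covariant gauges. When gauge and ghost lines are added at fixed loop momenta, every graph with two or more loops in the background field effective action converges absolutely at nonexceptional momenta. Each such contribution is therefore bounded uniformly in $\theta_{ij}$, and approaches its commutative $SU(N)$ value with an error $O(|\theta|^\alpha)$ for every $\alpha<1/2$. The same holds for the one loop $\zeta$-function with any number of legs, while the $\eta$-function gives only the known local shift of the level. In the ordinary Landau gauge all irreducible functions are continuously differentiable in $\theta_{ij}$, to all orders. The one loop vertex shows that a second derivative need not exist.

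## 2 Introduction

On a space with
$$[x_i,x_j]=-i\theta_{ij}\tag{1}$$
nonplanar graphs carry phases that depend on the loop momenta. These phases cut off ultraviolet divergences, which then return as singularities when $\theta\to0$ [1].

For Chern Simons theory, McKeon [2] used operator regularization to compute the one loop two point function in the background Landau gauge, and found that the $U(N)$ model goes over into the commutative $SU(N)$ model. One loop calculations in the ordinary Landau gauge appear in [3,4]. Wilson line correlators have been examined at one loop and, formally, at two loops [5], and two loop finiteness of a modified model is discussed in [6]. The only all order results known to us are in axial gauges, where the form of the propagator removes the loop corrections [7].

The commutative theory is finite to all orders in covariant gauges [8,9]. Those proofs rely on local counterterms, or on position space integrals about a flat connection, and do not cover Moyal vertices. Its off shell background field action has been studied at two loops [10].

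Here we extend the result of [2] to any number $L$ of loops and $n\ge2$ of legs. The external momenta are taken to be nonexceptional, meaning that no nonempty proper subset of them has zero sum. Let $W_n^{(L)}$ be the one particle irreducible (1PI) function in the background Landau gauge, with the local one loop phase set aside. We prove that for all $\theta,\theta'$
$$|W_n^{(L)}(\theta)|\le K,\qquad |W_n^{(L)}(\theta)-W_n^{(L)}(\theta')|\le K|\theta-\theta'|^\alpha\qquad(0<\alpha<\tfrac12),\tag{2}$$
and that $W_n^{(L)}(0)$ is the function of the $SU(N)$ theory. Throughout, $K$ denotes constants that may depend on $L,n,N,\alpha$ and the external momenta, but not on $\theta$.

For the 1PI functions of the ordinary Landau gauge we obtain the stronger result
$$\Gamma_n^{(L)}(\theta)=\Gamma_n^{(L)}(0)+\theta\cdot\partial_\theta\Gamma_n^{(L)}(0)+O(|\theta|^{1+\alpha})\qquad(0<\alpha<\tfrac12).\tag{3}$$

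Several ideas are borrowed. The superfield is that of Axelrod and Singer [9], used in momentum space in [11]. Hanada and Shimada [12] deduced a continuous commutative limit from power counting in $\mathcal N=4$ Yang-Mills theory. The use of rotations to improve the convergence of logarithmic forms comes from work on two dimensional configuration spaces [13].

## 3 The $\zeta$- and $\eta$-functions with any number of legs

We start from
$$S=\frac{\kappa}{4\pi}\int d^3x\,\epsilon_{ijk}{\rm Tr}\Big(A_i\partial_jA_k-\frac{2i}{3}A_i*A_j*A_k\Big),\tag{4}$$
where $e^{ipx}*e^{iqx}=e^{ip\times q/2}e^{i(p+q)x}$ and $p\times q=\theta_{ij}p_iq_j$. The ordinary vector product is written $p\wedge q$. Set $\langle X,Y\rangle=\int{\rm Tr}\,XY$ and $[X,Y]_\theta=-i(X*Y-Y*X)$, graded for odd fields. Given a background $A_i$, define
$$a_i=[A_i,\cdot\,]_\theta,\qquad D_i=\partial_i+a_i,\qquad F_{ij}=[D_i,D_j],\qquad \Box=-D_iD_i .$$
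In the gauge $D_iQ_i=0$, the terms quadratic and cubic in the quantum fields are $\kappa/2\pi$ times
$$\tfrac12\epsilon_{ijk}\langle Q_i,D_jQ_k\rangle+\langle b,D_iQ_i\rangle+\tfrac16\epsilon_{ijk}\langle Q_i,[Q_j,Q_k]_\theta\rangle+\langle D_i\bar c,\,D_ic+[Q_i,c]_\theta\rangle .\tag{5}$$

Every cubic vertex and every insertion of $a_i$ carries the same factor
$$C^{abc}(p,q)=f^{abc}\cos\frac{p\times q}{2}+d^{abc}\sin\frac{p\times q}{2}.\tag{6}$$
We regard each insertion as a trivalent vertex. A *line* is a propagator in the background, and the insertions cut it into *segments*. A segment may have no denominator, as happens between the two factors of $a_ia_i$. Each trivalent graph then contributes
$$\int d^{3L}k\;I(k)\,C(k,\theta),\tag{7}$$
where $I$ is independent of $\theta$ and $C$ is the contracted product of the factors (6).

Let $\Lambda=1+\max|p\wedge q|$, the maximum being over pairs of momenta meeting at a vertex. Then
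$$|C|\le K,\qquad|\partial_\theta C|\le K\Lambda,\qquad|\partial_\theta^2C|\le K\Lambda^2.\tag{8}$$
Since $\min(1,x)\le x^\alpha$ for $0<\alpha\le1$, eq. (2) will follow once we know that
$$\int d^{3L}k\;|I|\,\Lambda^\alpha<\infty.\tag{9}$$
At $\theta=0$ only $f^{abc}$ remains in (6). It vanishes when any index is that of $U(1)$, so (7) is then the $SU(N)$ graph.

At one loop, the operator acting on $(Q_i,b)$ is
$$H=\begin{pmatrix}\epsilon_{ipj}D_p&-D_i\\ D_j&0\end{pmatrix}\equiv\gamma_pD_p,\qquad\gamma_i\gamma_j=-\delta_{ij}+\epsilon_{ijk}\gamma_k,\tag{10}$$
so that
$$H^2=\Box+\Sigma,\qquad\Sigma=\tfrac12\epsilon_{ijk}\gamma_kF_{ij}.\tag{11}$$
(For the commutative case see [14]. The diagonal block of $\Sigma$ is missing from eq. (15) of [2].) The logarithm of the modulus of the one loop determinants is $W^{(1)}=\zeta'(0)$, where
$$\zeta(s)=\tfrac14{\rm Tr}\,(H^2)^{-s}-{\rm Tr}\,\Box^{-s}.\tag{12}$$
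Write $H^2=-\partial^2+V$. The Schwinger expansion, as used in [2], gives for the term of order $j$ in $V$ of ${\rm Tr}(H^2)^{-s}$
$$\frac{(-1)^j}{j}\frac{\Gamma(s+j)}{\Gamma(s)}\int\frac{d^3k}{(2\pi)^3}\int d^ju\;\delta\Big(1-\sum u_l\Big)\frac{{\rm tr}\,(V\cdots V)}{\big(\sum u_lp_l^2\big)^{s+j}},\tag{13}$$
where the $p_l$ are the momenta between the factors $V$.

Terms without $\Sigma$ cancel against the ghosts in (12). Terms with one $\Sigma$ vanish because ${\rm tr}\,\gamma_k=0$. In the remaining terms the numerator has degree at most $j-2$ in $k$, apart from the bounded factors (6).

The quantity $\sum u_lp_l^2$ lies between the least and the greatest $p_l^2$. Feynman's formula therefore bounds the $u$ integral by
$$K\max_l|p_l|^{-2{\rm Re}\,s}\prod_l p_l^{-2}.$$
The points $p_l=0$ are distinct, and at large $k$ the integrand is $O(|k|^{-4-2{\rm Re}\,s})$. Hence these terms converge absolutely for $|{\rm Re}\,s|<1/2$.

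As $1/\Gamma(s)=s+O(s^2)$, it follows that $\zeta'(0)$ has the form (7) with $I=O(|k|^{-4})$. At one loop $\Lambda=O(|k|)$, so (9) holds for all $\alpha<1$. This proves (2) for $L=1$.

The limit is not differentiable. The $U(1)$ two point function is proportional to
$$\int\frac{d^3k}{(2\pi)^3}\frac{1-\cos k\times P}{k^2(k+P)^2}=\int_0^1du\,\frac{1-e^{-\mu|\theta P|}}{8\pi\mu}=\frac{|\theta P|}{8\pi}+O(\theta^2),\tag{14}$$
with $\mu^2=u(1-u)P^2$. This term is absent from [2], where the Bessel function $I_0$ in eq. (27b) should read $I_0-{\bf L}_0$, with ${\bf L}_0$ the modified Struve function.

The phase is proportional to $\eta(0)$ [15]. Under the scaling $A\to\lambda A$,
$$\frac{d\eta(s)}{d\lambda}=-s\,{\rm Tr}\big[\gamma_ia_i\,(H^2)^{-(s+1)/2}\big].\tag{15}$$
By the same estimate, the term with $n$ legs in this trace is locally integrable and is $O(|k|^{-n-{\rm Re}\,s})$. For $n\ge4$ it has no pole at $s=0$, and so does not contribute.

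For $n=2,3$ we follow the reasoning of [4]. If $\theta P\ne0$ on each leg, the nonplanar terms contain $e^{-|\theta P|^2/4t}$, with $t$ the proper time, and have no pole. The planar terms are the single trace terms of the commutative theory, with Moyal products. The phase thus shifts $|\kappa|$ by $N$ in the whole of (4), as found in [4].

The limit of the phase as $\theta\to0$ is therefore the $SU(N)$ phase plus a local quadratic term for the free $U(1)$ field. That term does not appear in [2], where $\theta\to0$ is taken before $s\to0$.

## 4 Power counting

We need a weighted form of the power counting theorem [16], which we derive directly. Consider a 1PI graph with integrand
$$I=\mathcal N(k)\Big/\prod_ep_e^2,\tag{16}$$
where $\mathcal N$ is a polynomial and $e$ runs over the segments.

Choose $L$ segments whose momenta $q_1,\dots,q_L$ can serve as loop variables. Let $\omega_r$ be $3r$ plus the degree of $I$ when the last $r$ of them are scaled to infinity. Let $\underline\omega_{\,i}$ be $3i$ plus the order of vanishing of $I$ (negative for a pole) when the first $i$ are scaled to zero. In both cases the other variables are held at generic values. Suppose that for every such ordered choice
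$$\omega_r\le-\delta_r<0,\qquad\underline\omega_{\,i}\ge1.\tag{17}$$
We claim that (9) then holds whenever
$$0\le\alpha<\delta_1\qquad\text{and}\qquad2\alpha<\delta_r\quad(r\ge2).\tag{18}$$

Divide the region of integration into sectors according to the ordering of the $|p_e|$. In a given sector, let $q_j$ be the smallest $p_e$ whose dependence on $k$ is linearly independent of that of $q_1,\dots,q_{j-1}$. Then $|q_1|\le\dots\le|q_L|$ and
$$p_e=\sum_{j\le j(e)}c_{ej}q_j+P_e,\qquad c_{e\,j(e)}\ne0,\qquad|p_e|\ge|q_{j(e)}|,\tag{19}$$
where $\pm P_e$ is a partial sum of external momenta. The inequality holds because $p_e$ was available when $q_{j(e)}$ was chosen. Also $|p_e|\ge|P_e|-K|q_{j(e)}|$, so $|p_e|$ is bounded away from zero if $P_e\neq0$.

Put $m_j=\min(1,|q_j|)$ and $M_j=\max(1,|q_j|)$. Let $E_j$ count the segments with $j(e)=j$, and $E_j^0$ those among them with $P_e=0$. A monomial of $\mathcal N$ of degree $d_j$ in $q_j$ contributes to $|I|\,d^{3L}k$ at most
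$$K\prod_jm_j^{\,3+d_j-2E_j^0}\,M_j^{\,3+d_j-2E_j}\,\frac{d^3q_j}{|q_j|^3}.\tag{20}$$

By (17), the first $i$ exponents of the $m_j$ sum to at least $1$, and the last $r$ exponents of the $M_j$ sum to at most $-\delta_r$. With $m_{L+1}=M_0=1$, the powers in (20) are therefore bounded by
$$\prod_i\frac{m_i}{m_{i+1}}\;\prod_r\Big(\frac{M_{L-r}}{M_{L-r+1}}\Big)^{\delta_r}.\tag{21}$$

Because $q_L\wedge q_L=0$, we have $\Lambda\le KM_LM_{L-1}$. Multiplying (21) by $\Lambda^\alpha$ lowers $\delta_1$ by $\alpha$ and every other $\delta_r$ by $2\alpha$. Under (18) the result is at most
$$K\,m_1M_L^{-\varepsilon}\le K\prod_jm_j^{1/L}M_j^{-\varepsilon/L}$$
for some $\varepsilon>0$. This is integrable against $\prod_j d^3q_j/|q_j|^3$, which proves the claim.

## 5 Higher loops

For $L\ge2$, $W^{(L)}$ is the sum of the 1PI vacuum graphs built from the cubic vertices of (5) and the propagators in the background. Individual graphs diverge. For each trivalent graph we define $I$ by adding, at the same loop momenta, all assignments of gauge and ghost lines, including both directions of each ghost loop. We now show that this $I$ satisfies (17) with $\delta_r=1$.

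The sum is performed by the superfield [9]
$$\mathcal Q=c+\xi_iQ_i+\tfrac12\epsilon_{ijk}\xi_i\xi_j\chi_k,\qquad\chi_k=D_k\bar c,\tag{22}$$
with anticommuting $\xi_i$ and with any sign absorbed into $\bar c$. Apart from the term in $b$, (5) is the $\xi$ integral of $\frac12\langle\mathcal Q,\xi_iD_i\mathcal Q\rangle+\frac16\langle\mathcal Q,[\mathcal Q,\mathcal Q]_\theta\rangle$.

The propagator $G$ is found by solving the linearized equations with a source. Put $\iota_i=\partial/\partial\xi_i$, and identify terms quadratic in $\xi$ with vectors as in (22). On sources of degree one, two and three in $\xi$, respectively,
$$G=-\iota_i\Box^{-1}D_i,\qquad G=(H^{-1})_{QQ},\qquad G=-\iota_iD_i\Box^{-1}.\tag{23}$$
Off shell these are not components of a single expression, so we write
$$G=G^0+R,\qquad G^0=-\iota_iD_i\Box^{-1}.\tag{24}$$
In degree two $G^0=(H\Box^{-1})_{QQ}$, and $H^{-1}=H(\Box+\Sigma)^{-1}$. In the three degrees we thus have
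$$R=\iota_i\Box^{-1}(F_{ij}D_j+D_jF_{ij})\Box^{-1},\qquad R=-\big(H\Box^{-1}\Sigma(\Box+\Sigma)^{-1}\big)_{QQ},\qquad R=0.\tag{25}$$
No relation among the $a_i$ has been used, so these identities hold separately for each ordering of the insertions on a line.

Orient each line arbitrarily. At large line momentum, a $G^0$ line with $j$ insertions has degree at most $-1-j$. An $R$ line has degree at most $-3$, since $F_{ij}$ contains only external momenta. On a line without insertions $R=0$.

**Two cancellations.** Fourier transform from $\xi$ to an anticommuting momentum $\psi$, which the cubic vertex conserves. A $G^0$ line becomes multiplication by a linear function of its $\psi_e$. Without insertions this function is a constant times
$$\frac{p_e\cdot\psi_e}{p_e^2}.\tag{26}$$
Let $g$ be a connected subgraph with $r$ loops and $E_g$ lines. Its legs are the $n_g$ ends of other quantum lines at its vertices. Trivalence gives
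$$E_g=3r-3+n_g.\tag{27}$$
If all its lines are of type $G^0$, there are $3r$ Berezin integrals over its odd loop momenta and only $E_g$ linear factors to saturate them. Hence, at fixed ordinary momenta,
$$g\ \text{vanishes if}\ E_g<3r,\ \text{that is, if}\ n_g\le2.\tag{28}$$

Now let all lines of $g$ be of the form (26). Write $p_e=h_e+v_e$ and $\psi_e=\phi_e+\sigma_e$. Here $h_e$ is a combination of the $r$ loop momenta of $g$, and $\phi_e$ is the same combination of the odd loop momenta. Then
$$p_e\cdot\psi_e=h_e\cdot\phi_e+v_e\cdot\phi_e+p_e\cdot\sigma_e,\tag{29}$$
and the Berezin integral selects products containing exactly $3r$ factors of the first two kinds.

Identify the odd loop momenta with the differentials of the ordinary ones, so that $h_e\cdot\phi_e=\frac12d(h_e^2)$. All the $h_e^2$ are invariant under a common rotation of the $r$ loop momenta. The generic orbit of this rotation has dimension
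$$\nu_1=2,\qquad\nu_r=3\quad(r\ge2).$$
The forms $d(h_e^2)$ therefore span at most $3r-\nu_r$ dimensions, and any product of more of them vanishes. At least $\nu_r$ factors must then be of the kind $v_e\cdot\phi_e$, which has degree zero rather than one. The ultraviolet degree of $g$, including its measure, obeys
$$\omega_g\le3r-E_g-\nu_r\le-\nu_r.\tag{30}$$

**Ultraviolet degrees.** The lines that depend on $r$ large loop variables form a subgraph with $r$ loops, whose connected components are 1PI. Degrees add over components, so it is enough to treat one component $g$.

Insert (24) on each of its lines. A term with $n_R$ lines of type $R$, and $n_A$ insertions on its $G^0$ lines, has by (27)
$$\omega_g\le3-n_g-n_A-2n_R.\tag{31}$$
The value $n_g=1$ cannot occur in a 1PI graph. The right side of (31) is then at most $-1$, except in three cases.

1. $n_R=0$ and $n_g\le2$. The term vanishes by (28).
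2. $n_R=n_A=0$ and $n_g=3$. Here $\omega_g\le-2$ by (30).
3. $n_R=1$ and $n_g=0$. Deleting the $R$ line leaves a connected subgraph of $G^0$ lines with two legs, which vanishes by (28).

Thus $\omega_r\le-1$ always.

**Infrared degrees.** Here we use the component propagators (23). Let $S$ be the set of segments whose momenta vanish when $q_1=\dots=q_i=0$. Deleting them splits the graph into components $g_0,\dots,g_t$, and counting the loops of the graph with these components contracted gives $i=|S|-t$.

The external momenta entering each component must sum to zero. Since they are nonexceptional, all insertions lie in one component, say $g_0$. Let $n_a$ be the number of ends of segments of $S$ on $g_a$. Then $n_0\ge1$ and
$$3i=\tfrac32\sum_{a\ge0}n_a-3t.\tag{32}$$
We may assume $n_a\ge3$ for $a\ge1$, since otherwise $I=0$ by (28).

Fix an assignment of gauge and ghost lines. Give weight $1$ to each end on $g_0$. On the other components, give weights $\frac12$, $1$ and $0$ to ends of type $Q$, $c$ and $\chi$ respectively. Ghost number is conserved, so the total weight on $g_a$ is $n_a/2$ for $a\ge1$.

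A segment of $H^{-1}$ is $O(|p|^{-1})$. A ghost segment is $O(|p|^{-2})$, and is $O(|p|^{-1})$ if it adjoins the $\chi$ end of its line, because $\chi=D\bar c$. In every case the order of the pole is at most the sum of the weights of the two ends. Subtracting the total weight from (32) gives
$$\underline\omega_{\,i}\ge\tfrac12n_0+\sum_{a\ge1}(n_a-3)>0.\tag{33}$$
As $\underline\omega_{\,i}$ is an integer, it is at least $1$.

We have established (17) with $\delta_r=1$. Hence (9) holds for $\alpha<1/2$, and (2) is proved for all $L$ and $n$.

This definition of $W^{(L)}$ respects background gauge invariance. Since $G$ transforms covariantly, the variation of a graph is a sum of terms in which the gauge parameter acts on one of the three line ends at a cubic vertex. These cancel by the Jacobi identity, provided loop momenta can be shifted in each term separately. Each term is a graph with one extra external momentum entering at a cubic vertex, which affects neither (28)–(31) nor (33). The terms therefore converge absolutely and the shifts are allowed.

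## 6 The ordinary Landau gauge

Now set $A=0$ in (5) and attach external superfields $\Phi$ to the cubic vertices. Their components include the gauge field, the ghosts and the BRST sources. A 1PI graph with $L\ge1$ has, up to a constant,
$$I=\int d^{3L}\psi\;\prod_e\frac{p_e\cdot\psi_e}{p_e^2}.\tag{34}$$

By (30), we may take $\delta_1=2$ and $\delta_r=3$ for $r\ge2$. In the infrared, the lines in $S$ depend only on $q_1,\dots,q_i$ and their odd partners. The rotation argument shows that their product vanishes unless $|S|\le3i-\nu_i$. Each is $O(|p|^{-1})$, so $\underline\omega_{\,i}\ge\nu_i$. Neither bound depends on the valence of the vertices.

By (18), the integral (9) is now finite for every exponent below $3/2$. From (8),
$$|\partial_\theta C(\theta)-\partial_\theta C(\theta')|\le K|\theta-\theta'|^\alpha\Lambda^{1+\alpha}.$$
We may therefore differentiate (7) once under the integral, and the derivative is Hölder continuous with any exponent $\alpha<1/2$. This proves (3).

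The Slavnov-Taylor identity holds as well. The operator $d=\xi_i\partial_i$ leaves the vertex invariant and satisfies $dG+Gd=1$. Acting on the legs of a 1PI graph, it contracts each line in turn to a quartic vertex. The antibracket term of the identity supplies the graphs in which the contracted line joins two 1PI parts. The total is the sum of 1PI graphs with one insertion of $\int d^3\xi\,\langle[\Phi,\Phi]_\theta,[\Phi,\Phi]_\theta\rangle$, which vanishes by the Jacobi identity. This is the usual algebraic argument [9]. It requires only that loop momenta can be relabelled in each term, and our bounds cover quartic vertices.

By (28), the two point function has no loop corrections for any $\theta$. For $n=3$ there are $3L$ lines, and
$$I\,d^{3L}k=\pm\bigwedge_ed\ln|p_e|.\tag{35}$$
Multiply each line by a smooth cutoff $0\le\tau(|p_e|)\le1$ with compact support in $(0,\infty)$. Put $f_e=f(|p_e|)$, where $f'(x)=\tau(x)/x$. Then (35) becomes $\pm d(f_1\,df_2\wedge\dots\wedge df_{3L})$.

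The form in parentheses is smooth, and has compact support because lines $2,\dots,3L$ determine all the loop momenta. The integral is therefore zero by Stokes' theorem, and remains zero as $\tau\to1$ by dominated convergence. So every loop correction to the vertex vanishes at $\theta=0$, and by (3) it is $O(\theta)$.

These corrections do not vanish for $\theta\ne0$. For the one loop triangle, (34) gives the tree level tensor times $\det(p_1,p_2,p_3)/p_1^2p_2^2p_3^2$. In components, with polarizations $e_a$, the gauge loop supplies four of the six terms of $\det(e_a\cdot p_b)$ and the two ghost loops supply the others.

Take three $U(1)$ legs with momenta $P_1,P_2,P_3$, and set $z=P_1\wedge P_2$. The coefficient of the tree level tensor is a nonzero constant times
$$T=\int\frac{d^3k}{(2\pi)^3}\,\frac{(z\cdot k)\,\sin\frac{k\times P_1}{2}\,\sin\frac{k\times P_2}{2}\,\sin\frac{(k+P_1)\times P_3}{2}}{k^2(k+P_1)^2(k-P_2)^2}.\tag{36}$$
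With $y_j=\theta P_j$ and $w_1=w_2=-w_3=\frac12P_1\times P_2$, the product of sines equals
$$-\tfrac14\Big[\sum_j\sin(k\cdot y_j+w_j)-\sin w_1\Big].$$

Introduce Feynman parameters $u_0+u_1+u_2=1$ and shift $k=l-v$, where
$$v=u_1P_1-u_2P_2,\qquad\mu^2=u_0u_1P_1^2+u_0u_2P_2^2+u_1u_2P_3^2.$$
Since $z\cdot v=0$, the term in $\sin w_1$ is odd in $l$ and drops out. The others follow on applying $-iz\cdot\partial_y$ to
$$\int\frac{d^3l}{(2\pi)^3}\frac{e^{il\cdot y}}{(l^2+\mu^2)^3}=\frac{(1+\mu|y|)\,e^{-\mu|y|}}{32\pi\mu^3}.\tag{37}$$
The result is
$$T=-\frac1{64\pi}\sum_j(z\cdot y_j)\int du_1du_2\,\cos(w_j-v\cdot y_j)\,\frac{e^{-\mu|y_j|}}{\mu}.\tag{38}$$
The term linear in $\theta$ cancels because $\sum_j y_j=0$, leaving
$$T=\frac1{128\pi}\sum_j(z\cdot y_j)\,|y_j|+O(|\theta|^3).\tag{39}$$

For example, let $\theta_{12}=-\theta_{21}=\lambda$ be the only nonzero components, with $P_1=(1,0,0)$ and $P_2=(1,0,1)$. Then
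$$T=-\frac{\lambda|\lambda|}{64\pi}+O(|\lambda|^3),$$
which has no second derivative at $\lambda=0$. Thus (3) cannot be continued to second order in $\theta$. The vanishing of the one loop vertex correction stated in [3] holds for its planar part only.

## 7 Discussion

At every loop order and for any number of legs, the background field effective action of the noncommutative $U(N)$ theory tends to that of the commutative $SU(N)$ theory together with a free $U(1)$ field. The only discontinuity is the known one loop shift in the level of that free field. The bounds on $W_n^{(L)}$ and $\Gamma_n^{(L)}$ are independent of $\theta$ and allow $\theta P=0$, so these functions have none of the singularities found in [1].

The limit is Hölder continuous but not differentiable in the background gauge. It is once but not twice differentiable in the ordinary Landau gauge. We have not determined whether the restriction $\alpha<1/2$ is optimal beyond one loop.

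No regulator is needed for $L\ge2$. A uniformly bounded cutoff that multiplies gauge and ghost graphs alike can be removed before or after $\theta\to0$, by dominated convergence. Regulators that treat them differently, such as a Yang-Mills term [4], may leave additional finite terms and are not covered here. Our results are perturbative, and do not address exceptional momenta or composite operators such as open Wilson lines.
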